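\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\PP}{{\cal P}}
\newcommand{\LL}{{\cal L}}
\newcommand{\E}{{\rm E}}
\newcommand{\xb}{{\bf x}}
\newcommand{\pb}{{\bf p}}
\newcommand{\Db}{\boldsymbol{\Delta}}

\begin{document}

\title{Optimality of pulsed control of extinction and switching at arbitrary control strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a limited supply of a control agent should be distributed in time to maximize the rate of extinction or switching. One pulse per period is known to be optimal to first order in the supply, for large populations. We prove that in the susceptible-infected-susceptible model the extinction rate is a convex functional of the time-dependent control. Hence one pulse per period is globally optimal at finite strength and for any period, also under seasonal modulation. For constant rates, uniform control is the worst choice. For treatment, the result is exact at every population size. For vaccination by deterministically imposed transitions, it holds up to an exponentially small shift of the recovery rate, provided the doses do not exhaust the susceptibles. Convexity also holds for the universal equations that describe extinction and switching near bifurcation points. For general reaction systems we derive, under the usual assumptions of the eikonal method, a criterion for pulses to remain optimal at small finite supply. Where it fails, the optimal pulse is rectangular, with a height independent of the supply.
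\end{abstract}

\maketitle

\section{Introduction}

A finite population, or a finite set of reacting molecules, does not stay near a stable state forever. Sooner or later an unlikely sequence of elementary events takes it to another stable state or eliminates one of its species. The disappearance of an endemic infection is a well-studied example \cite{DSL,KM}. The rates of such events are exponentially small in the system size and exponentially sensitive to external driving \cite{LS}. A control agent that is too scarce to destroy the stable state can therefore still shorten its lifetime greatly, and the timing of the control matters.

Khasin and Dykman \cite{KD} considered control by deterministically imposed transitions, such as scheduled vaccinations, with a fixed number of transitions per period. They found that, in any model, the whole supply should be used in one short pulse per period. The same protocol had been obtained for control of the transition rates \cite{KDM}. Both results rely on the eikonal approximation and on linearization of the action in the control. They do not apply once the control changes the barrier by a finite fraction of its height.

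Stronger driving has been studied for prescribed shapes of the field. These include periodic modulation \cite{AKM08,Bacaer}, a temporary drop of the birth rate \cite{AKM09}, randomly timed treatment \cite{Billings}, and single force pulses \cite{Pulse}. Optimization over all shapes is harder. The auxiliary Hamiltonian system is then generally nonintegrable, and the barrier is not known in closed form even for one periodic protocol.

In this paper we solve the optimization problem without calculating the barrier. We show that the probability that the infection survives is a log-concave functional of the control. Since every protocol is an average of time-shifted pulse trains, no protocol can then outperform the best pulse train. The proof is given in Secs.~\ref{sec:dual} and \ref{sec:opt} for the susceptible-infected-susceptible (SIS) model. It uses neither the eikonal approximation nor weakness of the control. Section~\ref{sec:bif} extends it to systems near bifurcation points. In Sec.~\ref{sec:gen} we turn to general reaction systems and find that, beyond first order, the optimal protocol does depend on the model.

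\section{Master equation and the control problem}
\label{sec:model}

The population consists of $N$ individuals, of whom $I$ are infected and $V(t)$ are protected. The master equation for the probabilities $P_I(t)$ has the transition rates
\begin{align}
I\to I+1&:\quad cI\,[N-V(t)-I]_+,\qquad c=\beta/N,\nonumber\\
I\to I-1&:\quad \gamma I,
\label{rates}
\end{align}
where $[x]_+=\max(x,0)$. The coefficients $\beta$ and $\gamma$ are positive. They are either constant or smooth and periodic, with period $T$.

A protocol is a $T$-periodic control speed $\xi(t)\ge0$, which may contain $\delta$-functions. The supply per period is fixed,
\begin{equation}
\int_0^T\xi(t)\,dt=m,
\label{budget}
\end{equation}
and $m$ need not be small. We consider two types of control.

{\it Vaccination} transfers susceptibles to the protected group deterministically, at speed $N\xi(t)$. Then
\begin{equation}
V(t)=N\int_{-\infty}^t\phi(t-t')\,\xi(t')\,dt',
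\label{V}
\end{equation}
where $\phi\ge 0$ is nonincreasing and integrable, with $\phi(0)=1$. For protection of a fixed duration $\phi$ is a step function. Other $\phi$ describe gradual loss of protection, with the fluctuations of this loss neglected. The positive part in Eq.~(\ref{rates}) means that a dose that finds no susceptible goes to the next individual who becomes susceptible, with an unchanged expiry time.

{\it Treatment} replaces $\gamma$ by $\gamma+\xi(t)$, with $V=0$. It corresponds to curative doses given at rate $N\xi$ to randomly chosen individuals. A $\delta$-pulse of area $m$ cures each infected individual independently, with probability $1-e^{-m}$.

We start from $I_0\ge1$ infected and define the survival probability and the extinction rate,
\begin{equation}
\PP(t)=1-P_0(t),\qquad W=-\lim_{t\to\infty}t^{-1}\ln\PP(t).
\label{W}
\end{equation}
The limit exists by Floquet theory. It is independent of $I_0$. Indeed, the infection rate per infected individual does not increase with $I$, so $\PP$ lies between its value for $I_0=1$ and $I_0$ times that value. The problem is to maximize $W[\xi]$ subject to Eq.~(\ref{budget}).

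\section{The dual diffusion}
\label{sec:dual}

\subsection{Control as a uniform drift}

We use the generating function
\begin{equation}
F(q,t)=\sum_IP_I(t)\left[1-(1-q)^I\right],\quad 0\le q\le1.
\label{F}
\end{equation}
It is a polynomial in $q$, with $F(0,t)=0$ and $F(1,t)=\PP(t)$. If the positive part in Eq.~(\ref{rates}) is replaced by its argument, the master equation gives $\partial_tF=\LL F$, where
\begin{align}
\LL={}&c\,q(1-q)^2\partial_q^2\nonumber\\
&+\left[c(N-1-V)q(1-q)-\gamma q\right]\partial_q .
\label{Lq}
\end{align}
For treatment this equation is exact, with $\gamma\to\gamma+\xi$. The correction needed for vaccination is dealt with in Sec.~\ref{sec:vac}.

The coefficient of $\partial_q^2$ is nonnegative. Thus $\LL$ generates a diffusion process, which is dual to the population process in the usual sense \cite{DMS}. This diffusion is absorbed at $q=0$. It never reaches $q=1$, because $1-q$ obeys a linear stochastic equation with bounded coefficients and a nonnegative source.

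We now choose a coordinate $y$ in which the control is a uniform drift. In both cases the operator takes the form
\begin{equation}
\LL=D(y,t)\,(\partial_y^2-\partial_y)+[B(y,t)-u(t)]\,\partial_y .
\label{Ly}
\end{equation}
For treatment, $y=\ln q<0$ and
\begin{align}
&D=4c\sinh^2(y/2),\qquad u=\xi,\nonumber\\
&B=c(N-1)(1-e^y)-\gamma .
\label{caseT}
\end{align}
For vaccination, $y=\ln[q/(1-q)]$ and
\begin{align}
&D=c(1+e^{-y}),\qquad u=cV,\nonumber\\
&B=c(N+1)-\gamma(1+e^y).
\label{caseV}
\end{align}

Let $(-\infty,y_+)$ be the range of $y$, and let $f_0$ be the initial value of $F$. Only the following properties will be used.

(a) The coefficients are smooth, $D>0$, and $\sqrt D$ is convex in $y$. The function $B$ is concave and nonincreasing in $y$, and is bounded above.

(b) The function $\ln f_0$ is smooth and concave in $y$, its slope lies in $[0,1]$, and $f_0\le\min(1,Ce^y)$ for some constant $C$.

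(c) The diffusion generated by $\LL$ does not reach $y_+$.

Property (a) is seen from Eqs.~(\ref{caseT}) and (\ref{caseV}); in the second case even $\ln D$ is convex. Property (c) was checked above. To check (b), put $z=1-q$, so that $f_0=1-z^{I_0}$. The slope of $\ln f_0$ is $I_0/\sum_{j=0}^{I_0-1}z^{-j}$ for treatment and $z$ times this for vaccination. Both expressions lie in $[0,1]$ and do not increase with $q$.

For smooth $u$ we define
\begin{equation}
f(y,t;u)=\E\,f_0(y_t).
\label{f}
\end{equation}
Here $y_t$ is the endpoint of the diffusion started at $y$, with the coefficients read backward in time from $t$ to $0$. Paths that reach $-\infty$ contribute zero. Suppose that a bounded smooth function $F$ starts from $f_0$ and vanishes as $y\to-\infty$, uniformly on finite time intervals. It\^o's formula and (c) then give the comparison rules
\begin{align}
\partial_tF\ge\LL F\ &\Rightarrow\ F\ge f,\nonumber\\
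\partial_tF\le\LL F\ &\Rightarrow\ F\le f.
\label{compare}
\end{align}

\subsection{Log-concavity}
\label{sec:lc}

We will prove that, {\it under conditions (a)--(c), $\ln f(y,t;u)$ is jointly concave in the coordinate $y$ and the function $u$.}

The method is the concavity maximum principle \cite{Korevaar,ALL,Borell00}. A diffusion with variable $D$ does not preserve log-concavity of arbitrary initial data \cite{Kolesnikov}. Here the proof works because the slope of $\ln f$ stays between 0 and 1.

We first take a finite interval $y_l\le y\le y_r$ and solve $\partial_tf=\LL f$ with the boundary conditions $\partial_yf=f$ at $y_l$ and $\partial_yf=0$ at $y_r$. We modify $\ln f_0$ close to the endpoints so that it stays smooth and concave and has slope 1 near $y_l$ and slope 0 near $y_r$. The change of $\ln f_0$ can be made uniformly as small as we wish.

This is a uniformly parabolic linear problem with compatible data. Its solution is positive and is smooth for $t>0$, and its second $y$-derivative is continuous up to $t=0$. We set
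\[
v=\ln f,\qquad g=v',\qquad h=v'',
\]
where primes denote $y$-derivatives. Then
\begin{equation}
\partial_tv=Dh+Dg(g-1)+(B-u)g .
\label{v}
\end{equation}

{\it Bounds on the slope.} Differentiation of Eq.~(\ref{v}) gives
\begin{align}
\partial_tg={}&Dg''+\left[D'+D(2g-1)+B-u\right]g'\nonumber\\
&+D'g(g-1)+B'g .
\label{g}
\end{align}
The initial and boundary values of $g$ lie in $[0,1]$. We can read Eq.~(\ref{g}) as a homogeneous linear equation for $g$ with bounded coefficients, so $g\ge0$ by the maximum principle. We can also read it as a linear equation for $g-1$ with the source $B'g\le0$. Therefore
\begin{equation}
0\le g\le1 .
\label{slope}
\end{equation}

{\it Concavity in $y$.} One more differentiation gives
\begin{equation}
\partial_th=Dh''+a_1h'+a_0h+D''g(g-1)+B''g,
\label{h}
\end{equation}
with bounded $a_0$ and $a_1$. The function $D$ is convex, being the square of a positive convex function. By (a) and Eq.~(\ref{slope}), the last two terms are nonpositive. Initially $h\le0$. Also $h\le0$ at the endpoints, because $g$ takes its largest value at $y_l$ and its smallest value at $y_r$. Hence $h\le0$ everywhere.

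{\it Joint concavity.} Let $v_1$, $v_2$, and $v$ be the solutions for the controls $u_1$, $u_2$, and $u=(u_1+u_2)/2$. For $\lambda>0$ consider
\begin{equation}
Z=v_1(y_1,t)+v_2(y_2,t)-2v(\bar y,t)-\lambda t,
\label{Z}
\end{equation}
where $\bar y=(y_1+y_2)/2$. Below, subscript $i$ marks quantities evaluated at $y_i$ for the control $u_i$. Quantities without a subscript refer to $\bar y$ and $u$.

At $t=0$ we have $Z\le0$. Suppose that $Z$ has a positive maximum over the square $[y_l,y_r]^2$ and a finite time interval. It is reached at some $t>0$, and there $\partial_tZ\ge0$.

At the maximum, $\partial Z/\partial y_i=g_i-g$ vanishes for $i=1,2$. This is clear if $y_i$ is an interior point. If $y_i=y_l$, maximality requires $g_i\le g$, whereas $g_i=1\ge g$. If $y_i=y_r$, it requires $g_i\ge g$, whereas $g_i=0\le g$. Thus
\[
g_1=g_2=g .
\]

In particular, $y_1$ and $y_2$ cannot lie at opposite endpoints. One of the directions $\pm(\sqrt{D_1},\sqrt{D_2})$ therefore points into the square. The first derivative of $Z$ along it is zero, so the second derivative is nonpositive. This gives
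\begin{equation}
D_1h_1+D_2h_2\le2h\left(\frac{\sqrt{D_1}+\sqrt{D_2}}2\right)^2\le2Dh .
\label{second}
\end{equation}
The last step uses $h\le0$ and the convexity of $\sqrt D$.

When $\partial_tZ$ is calculated from Eq.~(\ref{v}), the controls cancel because the three slopes are equal. We obtain
\begin{align}
\partial_tZ={}&(D_1h_1+D_2h_2-2Dh)\nonumber\\
&+(D_1+D_2-2D)\,g(g-1)\nonumber\\
&+(B_1+B_2-2B)\,g-\lambda .
\end{align}
The first three terms are nonpositive by Eqs.~(\ref{second}) and (\ref{slope}) and property (a). Thus $\partial_tZ\le-\lambda$, a contradiction.

Letting $\lambda\to0$ proves midpoint concavity. Since $v$ depends continuously on $y$ and $u$, it is concave.

{\it Removal of the boundaries.} For large enough $C$, independent of the interval, the functions $2$ and $Ce^{y+Ct}$ are supersolutions of the boundary-value problem. Here we used that $B-u$ is bounded above. The solution is therefore $O(e^{y_l})$ at $y_l$ and at most 2 at $y_r$.

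Apply It\^o's formula up to the exit from the interval. The solution equals the average of the initial data over the paths that stay inside, plus two boundary terms. The first is $O(e^{y_l})$. The second is at most twice the probability of reaching $y_r$. Both vanish as $y_l\to-\infty$ and $y_r\to y_+$, by (c). The solutions thus converge pointwise to the function (\ref{f}), and concavity is preserved in the limit. This completes the proof.

\section{Optimal control of disease extinction for a limited supply}
\label{sec:opt}

We denote by $\langle\cdots\rangle$ an average over an arbitrary probability distribution of controls whose total amount on $[0,t)$ is uniformly bounded. These controls need not be periodic.

\subsection{Treatment}
\label{sec:tr}

For smooth $\xi$, Eq.~(\ref{compare}) shows that $F=f$. Letting $q\to1$ in the result of Sec.~\ref{sec:lc}, we find
\begin{equation}
\ln\PP\bigl(t;\langle\xi\rangle\bigr)\ge\bigl\langle\ln\PP(t;\xi)\bigr\rangle .
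\label{mainT}
\end{equation}
So far this is proved for finite averages of smooth controls.

To remove this restriction, write the master equation as $\dot P=(\hat A+\xi\hat C)P$, with a constant matrix $\hat C$. Substitute $P=e^{M(t)\hat C}\tilde P$, where $M(t)$ is the integral of $\xi$ over $[0,t)$. The equation for $\tilde P$ contains $M$ but not $\xi$. Hence $\PP(t)$ is continuous with respect to bounded convergence of $M$ in $L^1$, together with convergence of its final value. We can therefore smooth the $\delta$-functions, which is a linear operation, and approximate any average by finite ones.

{\it Inequality (\ref{mainT}) thus holds for all $N$, $I_0$, and $t$, and for controls of any strength and shape.}

\subsection{Vaccination by imposed transitions}
\label{sec:vac}

Some restriction on vaccination is unavoidable, since a pulse with more doses than there are susceptibles cannot be fully used. We consider all functions $V(t)$ in a fixed strip,
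\begin{equation}
\nu_-\le V(t)/N\le\nu_+<1,\qquad \nu_+-\nu_-<1/R,
\label{strip}
\end{equation}
where $\nu_-\ge0$ and $R=\max_t(\beta/\gamma)$.

By Eq.~(\ref{V}), all protocols with supply $m$ lie in the strip with $\nu_+=m\sum_{n\ge0}\phi(nT)$ and $\nu_-=\nu_+-m$. Condition (\ref{strip}) then says that the peak coverage is below 100\% and that $Nm<N/R$. For constant rates, $N/R$ is the number of susceptibles in the endemic state. The mean coverage need not be small and may even exceed the eradication threshold.

Let $F_\varepsilon$, $\PP_\varepsilon$, and $W_\varepsilon$ refer to the process (\ref{rates}) with recovery rate $\gamma+\varepsilon$, where $0\le\varepsilon\le1$. We keep the operator $\LL$ at the original $\gamma$. The master equation gives the exact identity
\begin{equation}
(\partial_t-\LL)F_\varepsilon=q\sum_IP_I\,Iz^{I-1}\bigl\{cz[I-N+V]_+-\varepsilon\bigr\}.
\label{defect}
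\end{equation}
For $\varepsilon=0$ the right-hand side is nonnegative, so $F_0\ge f$.

We now show that an exponentially small $\varepsilon$ reverses the sign. Only terms with $I>L\equiv N(1-\nu_+)$ can be positive. Since $z^I$ decreases with $I$, the right-hand side of Eq.~(\ref{defect}) is at most
\begin{equation}
qz^L\bigl\{\beta N\Pr(I>L)-\varepsilon\Pr(1\le I\le L)\bigr\}.
\label{defect2}
\end{equation}

Choose $\nu$ with $\nu_+<\nu<1$ and $\rho\equiv R(\nu-\nu_-)<1$. Put $L'=N(1-\nu)$, and take $I_0\le L'$. In what follows $C$ denotes constants independent of $N$, $t$, $\varepsilon$, and $V$.

For $I\ge L'$ the infection rate is at most $\rho\gamma I$. In this range the mean rate of change of $Y=\rho^{-I/2}$ is at most
\[
-(1-\sqrt\rho)^2\gamma I\,Y\le-\kappa NY,
\]
with $\kappa=(1-\sqrt\rho)^2(1-\nu)\min_t\gamma$. For $I<L'$ we have $Y\le\rho^{-L'/2}$, and the rates are $O(N)$. Therefore
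\begin{equation}
\frac{d}{dt}\E Y\le-\kappa N\,\E Y+CN\rho^{-L'/2}.
\end{equation}
It follows that $\E Y\le C\rho^{-L'/2}$ at all times if the process starts at or below $L'$. From any other initial state the same bound holds after the time $t_0=|\ln\rho|/2\kappa$. In both cases Markov's inequality gives
\[
\Pr(I>L)\le C\delta_N,\qquad\delta_N=\rho^{N(\nu-\nu_+)/2}.
\]

Apply this bound starting at the time $t'=[t-t_0]_+$, to the realizations in which the infection is still present. An individual who is infected at $t'$ stays infected until $t$ with probability at least $1/C$. Thus
\begin{equation}
\Pr[I(t)>L]\le C\delta_N\PP_\varepsilon(t')\le C\delta_N\PP_\varepsilon(t).
\end{equation}
For sufficiently large $N$, expression (\ref{defect2}) is then nonpositive at all times if we take
\begin{equation}
\varepsilon=CN\rho^{N(\nu-\nu_+)/2}.
\label{eps}
\end{equation}

By Eq.~(\ref{compare}), $F_\varepsilon\le f\le F_0$ for every smooth $V$ in the strip. Since $\ln f$ is concave in $V$, the limit $q\to1$ gives
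\begin{equation}
\ln\PP\bigl(t;\langle V\rangle\bigr)\ge\bigl\langle\ln\PP_\varepsilon(t;V)\bigr\rangle .
\label{mainV}
\end{equation}
The survival probability is continuous in $V\in L^1$. The inequality therefore extends to stepwise $V$, which describe individual doses, and to arbitrary averages.

{\it Inequality (\ref{mainV}) holds throughout the strip (\ref{strip}), with an exponentially small $\varepsilon$ that depends neither on time nor on the protocol.}

\subsection{The best and the worst protocols}
\label{sec:best}

Divide Eqs.~(\ref{mainT}) and (\ref{mainV}) by $-t$ and let $t\to\infty$. The limit commutes with the average, because $\PP(t)$ is at least the probability that one given individual has not recovered. For protocols that satisfy Eq.~(\ref{budget}) we obtain
\begin{equation}
W\bigl[\langle\xi\rangle\bigr]\le\bigl\langle W_\varepsilon[\xi]\bigr\rangle .
\label{convex}
\end{equation}
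Here $\varepsilon=0$ for treatment, and $\varepsilon$ is given by Eq.~(\ref{eps}) for vaccination.

Any protocol $\xi$ is the average of the pulse trains
\begin{equation}
\xi_\theta(t)=m\sum_n\delta(t-\theta-nT)
\end{equation}
over the phase $\theta\in[0,T)$, with weight $\xi(\theta)d\theta/m$. Therefore
\begin{equation}
W[\xi]\le\frac1m\int_0^T\!d\theta\,\xi(\theta)\,W_\varepsilon[\xi_\theta]\le\max_\theta W_\varepsilon[\xi_\theta].
\label{best}
\end{equation}
This is the central result: {\it one pulse per period is globally optimal.} Under seasonal modulation only the phase of the pulse remains to be chosen. For constant $\beta$ and $\gamma$ all phases are equivalent. The same argument at finite $t$ shows that a suitably phased pulse train maximizes the probability of extinction before a given deadline.

For constant $\beta$ and $\gamma$, Eq.~(\ref{convex}) also orders the suboptimal protocols. The convolution $\sigma*\xi$ with a probability distribution $\sigma$ is an average of time shifts of $\xi$, so
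\begin{equation}
W[\sigma*\xi]\le W_\varepsilon[\xi].
\label{smooth}
\end{equation}
Taking $\sigma$ uniform over the period shows that {\it the constant speed $m/T$ is the worst protocol.} Taking $\sigma$ concentrated on $k$ equally spaced points shows that pulses of area $m$ and period $T$ do at least as well as pulses of area $m/k$ and period $T/k$.

\subsection{Comparison with earlier results}

In Refs.~\cite{KD,KDM} the pulse train emerges because the linearized action is a minimum, over the phase, of linear functionals of $\xi$. Equation (\ref{convex}) replaces this linearity by a property of the full rate, including its prefactor.

Reference \cite{KD} also found, to first order, that random transitions are more effective than imposed ones with the same mean speed. Equations (\ref{mainT}) and (\ref{mainV}) give a counterpart at finite strength. Randomizing a schedule, independently of the epidemic and with a fixed mean, cannot increase the average of $\ln\PP$. For vaccination this refers to schedules within the strip (\ref{strip}) and involves the shift $\varepsilon$.

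A recent study \cite{Seasons} established strict convexity of the extinction rate of the logistic chain with constant coefficients and examined two-season modulation. The constant-control case of our result for treatment is thus known. The optimization requires convexity in the whole function $\xi(t)$, which to our knowledge is new.

Special cases of the ordering (\ref{smooth}) have been found in related models. Sinusoidal modulation speeds up extinction in the limits of weak, fast, and slow driving \cite{AKM08}. Shortening a single rectangular force pulse of fixed area lowers the escape barrier \cite{Pulse}.

\section{Systems near bifurcation points}
\label{sec:bif}

Near a bifurcation point a reaction system has one slow variable $x$, which obeys a universal Langevin equation \cite{DK,DSL,KM}. Imposed transitions add no noise. They enter this equation through a term $u(t)$ proportional to $\xi(t)$.

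We take this standard reduction as given. It applies to controls that are slow compared with the fast variables, so a pulse here means one that is short on the time scale of $x$. The control may be comparable to the distance $\eta$ from the bifurcation point, in which case linear response fails. The statements below are exact for the reduced equations.

\subsection{Extinction}

Near the threshold for the appearance of the endemic state,
\begin{equation}
dx=x\,[\eta-u(t)-x]\,dt+\sqrt{2{\cal D}x}\;dw,
\label{feller}
\end{equation}
where $w$ is a Wiener process. An example is the susceptible-vaccinated-infected-recovered (SVIR) model of Ref.~\cite{KD}, with birth and death rate $\mu$. There $x=\beta^2I/\mu N$, $\eta=\beta-\gamma-\mu$, $u=\beta\xi/\mu$, and ${\cal D}=\beta^3/\mu N$.

The function $F(q,t)=\E[1-e^{-qx(t)}]$ obeys
\begin{equation}
\partial_tF=q\,\partial_q^2F+q(\eta-u-{\cal D}q)\,\partial_qF,
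\end{equation}
which expresses the known self-duality of Eq.~(\ref{feller}) \cite{HW}. With $y=\ln q$ this has the form (\ref{Ly}), with $D=e^{-y}$ and $B=\eta-{\cal D}e^y$.

Condition (a) is evident. For a start at $x_0>0$ the slope of $\ln f_0$ is $qx_0/(e^{qx_0}-1)$, which gives (b). The drift and the variance of $q$ are bounded above by linear functions, which gives (c). Also $F\le q\,\E x$, so Eq.~(\ref{compare}) applies and $F=f$.

The survival probability is the limit of $F$ as $q\to\infty$. It is therefore log-concave in $u$. Pulses are included by continuity, after the substitution $x=\tilde x\exp(-\int u\,dt)$. The conclusions of Sec.~\ref{sec:best} follow with $\varepsilon=0$, for any noise intensity and control strength.

\subsection{Switching}

Near a saddle-node bifurcation,
\begin{equation}
dx=[G(x)+u(t)]\,dt+\sqrt{2{\cal D}}\;dw,\quad G=x^2-\eta .
\label{sn}
\end{equation}
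We say that the system has switched when $x$ reaches a fixed level $x_*$ beyond the saddle point. Here a direct argument is available. A similar one has been used for linear models of neurons \cite{Paninski}.

Let $A(u)$ be the set of noise paths for which $x<x_*$ up to time $t$. Take $w_i\in A(u_i)$, with solutions $x_i$, for $i=1,2$. Since $G$ is convex, $(x_1+x_2)/2$ is a supersolution of Eq.~(\ref{sn}) with the averaged control and the averaged noise. The solution of that equation lies below it, and hence below $x_*$. Thus
\begin{equation}
A\Bigl(\frac{u_1+u_2}2\Bigr)\supset\frac{A(u_1)+A(u_2)}2 .
\end{equation}

For a Gaussian measure, the probability of the half-sum of two sets is at least the geometric mean of their probabilities \cite{Borell74}. The probability of not switching is therefore log-concave in $u$, and the conclusions of Sec.~\ref{sec:best} apply again. The argument holds for any smooth convex $G$ and any additive Gaussian noise.

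\section{General reaction systems: pulses of zero and finite width}
\label{sec:gen}

We now ask whether pulses remain optimal beyond first order in every model. This section, unlike Secs.~\ref{sec:dual} and \ref{sec:opt}, relies on the eikonal approximation and on the regularity assumptions listed below.

Consider a stationary system with scaled state $\xb$ and scaled rates $w(\xb,{\bf r})$ of the transitions ${\bf r}$. Transitions $\Db$ are imposed at speed $N\xi$. The barrier is the action on a heteroclinic trajectory of the Hamiltonian \cite{KD}
\begin{equation}
H=H_w+\xi\,\pb\cdot\Db,\quad H_w=\sum_{\bf r}w(\xb,{\bf r})(e^{\pb\cdot{\bf r}}-1).
\end{equation}
In the extinction problem, $\Db$ has no component along the species that goes extinct. A small periodic change $\delta\xi$ changes the action by $\int_0^TX\,\delta\xi\,dt$, where
\begin{equation}
X(t)=-\sum_n\pb(t+nT)\cdot\Db
\label{X}
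\end{equation}
is evaluated on the trajectory of the controlled system. For $m=0$, $X$ is the periodized logarithmic susceptibility $\chi_T$ of Ref.~\cite{KD}.

We assume that an optimal protocol exists. We assume that its trajectory, after a time shift, tends uniformly to the unperturbed one as $m\to0$, and that it approaches its limiting states exponentially, uniformly in $m$. Finally, we assume that $\chi_T$ has a single absolute minimum per period, at $t_*$, with $\ddot\chi_T(t_*)>0$.

An optimal $\xi$ is concentrated on the absolute minima of its own function $X$. Otherwise, moving a small part of the supply to a minimum would lower the action. For small $m$ these minima lie in a small neighborhood of $t_*$.

Write $\partial_\Delta=\Db\cdot\partial_\xb$. Hamilton's equations give $\dot X=\sum_n\partial_\Delta H_w$, and then
\begin{align}
&\ddot X=a(t)+\Lambda(t)\,\xi(t),\label{Xdd}\\
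&a=\sum_n\{\partial_\Delta H_w,H_w\},\qquad\Lambda=\sum_n\partial_\Delta^2H_w .\nonumber
\end{align}
The braces are Poisson brackets, and the terms are taken at the times $t+nT$. At a $\delta$-pulse, $\Lambda$ is averaged along the jump of $\xb$. All terms vanish on the limiting states, so the sums converge uniformly. For small $m$ and $t$ near $t_*$, therefore, $a$ is close to $\ddot\chi_T(t_*)>0$. Likewise, $\Lambda$ is close to its value $\Lambda_0$ at $t_*$ on the unperturbed trajectory.

Suppose that $\Lambda_0>0$, or that $\partial_\Delta^2H_w$ vanishes identically. By Eq.~(\ref{Xdd}), $X$ is strictly convex near $t_*$ and has only one minimum there. {\it The optimal protocol is then exactly one $\delta$-pulse per period, over a finite range of $m$.} The identity $\partial_\Delta^2H_w=0$ holds whenever the rates depend linearly on the susceptible and vaccinated populations. This covers the SVIR model away from the threshold, including its resonant regime.

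Suppose instead that $\Lambda_0<0$. A $\delta$-pulse would produce a downward jump of $\dot X$, which is impossible at a minimum. Nor can the support of $\xi$ have a gap near $t_*$. In a gap $X$ would be strictly convex, and would fall below its values at the two ends, which are absolute minima. The support is therefore an interval on which $X$ is constant, and Eq.~(\ref{Xdd}) gives $\xi=-a/\Lambda$ there. {\it The optimal pulse is then rectangular,} to leading order in $m$, with height and duration
\begin{equation}
\xi_*=\ddot\chi_T(t_*)/|\Lambda_0|,\qquad t_{\rm p}=m/\xi_* .
\label{rect}
\end{equation}

No upper bound on the speed has been imposed here, in contrast to the rectangular pulses of Ref.~\cite{KDM}. In the language of control theory, Eq.~(\ref{rect}) describes a singular arc, and $\Lambda<0$ is Kelley's condition \cite{Kelley}.

The case $\Lambda_0<0$ occurs already for one species. Let the birth and death rates be $b(x)$ and $d(x)$, with $d>b>0$ between the stable point $x_A>0$ and the saddle point $x_S>x_A$, and let $\Delta=1$. On the unperturbed trajectory $p=\ln(d/b)$ and $\dot x=d-b$. As $T\to0$ the sum in $\Lambda$ becomes an integral, uniformly in the phase:
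\begin{equation}
T\Lambda_0\to\int_{x_A}^{x_S}\left(\frac{b''}{b}-\frac{d''}{d}\right)dx .
\end{equation}
Multiplying both rates by $x^k$ leaves $p(x)$ unchanged. After an integration by parts, it adds $-2k\int_{x_A}^{x_S}p\,x^{-2}dx$ to this expression. For large $k$ and sufficiently short $T$, $\Lambda$ is thus negative at all phases. In such a system $\delta$-pulses are not optimal for any small nonzero supply.

\section{Conclusions}

We have shown that the extinction rate of the SIS model is a convex functional of the control. As a result, one pulse per period is the best use of a limited supply at finite control strength. For constant rates, smoothing a protocol never helps, and uniform control is the worst choice. These statements are exact for treatment, at any population size. For deterministic vaccination they hold under condition (\ref{strip}), up to an exponentially small shift of the recovery rate. They also hold for the universal equations of extinction and switching near bifurcation points.

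The model independence found in linear response does not extend to finite supply. Within the eikonal theory, the sign of the curvature $\Lambda_0$ decides whether the optimal pulse stays infinitely short or acquires a finite width. For the SVIR model far from threshold we have obtained the optimality of pulses only in this approximation, and only over a finite range of the supply. Whether it persists there at all strengths remains open.

\end{document}
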